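\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathsf{id}}
\newcommand{\gr}{\mathsf{gr}}
\newcommand{\ve}{\varepsilon}
\newcommand{\oA}{\otimes_{A}}
\newcommand{\oO}{\otimes_{A^{\mathrm{op}}}}
\newcommand{\Ae}{A^{\mathrm{e}}}
\newcommand{\act}{\rightharpoonup}
\newcommand{\cp}{\mathbin{\#_{\sigma}}}
\newcommand{\sm}{\mathbin{\#}}
\newcommand{\cU}{\mathcal{U}_A}
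\newcommand{\cS}{\mathcal{S}_A}
\newcommand{\mf}[1]{\mathfrak{#1}}

\title[The Blattner-Cohen-Montgomery theorem by cancellation]{The Blattner-Cohen-Montgomery theorem for left Hopf algebroids: a proof by cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bekaert, Kowalzig, and Saracco showed that a morphism of left Hopf algebroids with a suitable coring section presents its domain as a crossed product over the left Hopf kernel. We give a short, self-contained proof. The projection onto the kernel is defined as the solution of a single equation, and its properties follow from a cancellation law, without computing with an explicit formula. The argument needs flatness in place of projectivity and shows that two of the conditions on the section are automatic. As an application, we recover the crossed product decomposition of the universal enveloping algebra of an extension of projective Lie-Rinehart algebras, in any characteristic.
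\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\subsection*{State of the art}
A group extension can be rebuilt from its kernel and its quotient once a set-theoretic section is chosen: conjugation by the section gives a weak action, and its failure to be multiplicative gives a $2$-cocycle. Blattner, Cohen, and Montgomery \cite[Thm.~4.14]{BCM} proved the counterpart for Hopf algebras. If a Hopf algebra morphism $\pi\colon U\to V$ has a unital coalgebra section $\gamma$, then $U$ is a crossed product $B\cp V$, where $B$ is the left Hopf kernel of $\pi$. As in the theory of cleft extensions of Doi and Takeuchi \cite{DT}, the mechanism is convolution: the map $p=\gamma\pi$ has the convolution inverse $Sp$, where $S$ is the antipode, and $\varphi=\id*Sp$ projects $U$ onto $B$.

A left Hopf algebroid need not have an antipode, and its linear endomorphisms do not form a convolution algebra. Bekaert, Kowalzig, and Saracco \cite[Thm.~2.9]{BKS} nevertheless extended the theorem to this setting, in order to apply it to Lie-Rinehart algebras. Their proof starts from the formula
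\begin{equation}\label{eq:intro}\tag{I.1}
\varphi(u)=t\ve\big(p(u_{(2)})_+\big)\,u_{(1)}\,p(u_{(2)})_-
\end{equation}
and computes with it. This is delicate, because the right-hand side is not defined term by term on the balanced tensor product. It is given a meaning through iterated Takeuchi products and their associativity isomorphisms, and the substitutions made in it have to be justified one by one, notably in the long calculation showing that $\varphi$ takes values in $B$. A separate calculation \cite[Lem.~2.7]{BKS} shows that $B$ is a module algebra for the adjoint action, and the cocycle conditions are then deduced from \cite[Prop.~4.3]{BB}.

We know of no other proof of this theorem, but two lines of work are close to it.

\begin{enumerate}[label=\textbf{(\Alph*)},wide,labelindent=0pt]
\item Chemla \cite[Thm.~3.0.4]{Ch} showed that, under suitable assumptions over the base, the bijectivity of the Hopf-Galois map passes from a left Hopf algebroid to its right comodules; see also \cite[\S3.1]{HS1} and \cite[Lem.~2.9]{KW}. Our Lemma \ref{lem:galois} is an instance of this principle. We prove it in full, by the standard reduction to cofree comodules.

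\item Cleft extensions were studied by B\"ohm and Brzezi\'nski \cite{BB} for Hopf algebroids with an antipode, and by Han and Schauenburg \cite{HS1,HS2} for bialgebroids whose two Hopf-Galois maps are both bijective; in \cite{BKS}, only one of them is assumed to be. The idea of replacing convolution invertibility by the bijectivity of a twisted Galois map appears in \cite{HS1}.
\end{enumerate}

\subsection*{Aims and objectives}
Our aim is a direct proof of the following statement, whose terminology is recalled in \S\ref{sec:prelim}.

\begin{theorem*}[Theorem \ref{thm:main}]
Let $\pi\colon U\to V$ be a morphism of left bialgebroids over $A$, with left Hopf kernel $B$, and let $\gamma$ be an $A$-coring section of $\pi$ with $\gamma(1)=1$. Suppose that $U$ is a left Hopf algebroid and that $U_\triangleleft$ is flat over $A$. Then $v\act b=\gamma(v)_+\,b\,\gamma(v)_-$ makes $B$ a $\sigma$-twisted left $V$-module for a certain $2$-cocycle $\sigma$, and
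\[
B\cp V\to U,\qquad b\sm v\mapsto b\,\gamma(v),
\]
is an isomorphism of $\Ae$-rings and of right $V$-comodule algebras.
\end{theorem*}

Together with the closed formulas of Corollary \ref{cor:formulas}, this gives every assertion of \cite[Thm.~2.9]{BKS}. There it is assumed in addition that $V$ is left Hopf, that $U_\triangleleft$ is projective, and that $\gamma$ commutes with right multiplication by source and target.

The idea is that one can \emph{divide by $p$} without having an inverse of $p$. The product $(g*p)(u)=g(u_{(1)})\,p(u_{(2)})$ makes sense for every suitably linear map $g$ from $U$ to a right $U$-module, and one commutative diagram shows that
\begin{equation}\label{eq:idea}\tag{I.2}
\varphi*p=\id\ \text{ has a solution } \varphi,\qquad\text{and}\qquad g*p=g'*p\ \text{ implies }\ g=g'.
\end{equation}
Each property of $\varphi$ is then proved by multiplying both sides by $p$ and cancelling. The weak action and the cocycle are $\varphi(\gamma(v)b)$ and $\varphi(\gamma(v)\gamma(w))$, so they lie in $B$ by construction, and their axioms come from applying $\varphi$ to products of three elements of $U$. In this way both calculations mentioned above disappear. The proof of the theorem uses neither \eqref{eq:intro}, nor iterated Takeuchi products, nor the formulas for $\Delta(u_+)$ and $\Delta(u_-)$, and it relies on nothing beyond the definitions.

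\subsection*{Outline}
The definitions are collected in \S\ref{sec:prelim}, and the whole proof is in \S\ref{sec:main}. In \S\ref{sec:LR}, we deduce the decomposition of universal enveloping algebras that motivated \cite{BKS}.

\section{Preliminaries}\label{sec:prelim}

Algebras are associative and unital over a commutative ring $\Bbbk$, and all maps are $\Bbbk$-linear. We fix an algebra $A$ and put $\Ae=A\otimes A^{\mathrm{op}}$. In a tensor product of maps, the name of a module stands for its identity map.

\subsection{Left bialgebroids}
An $\Ae$-ring is an algebra $U$ with algebra maps $s\colon A\to U$ and $t\colon A^{\mathrm{op}}\to U$ whose images commute. We regard it as an $A$-bimodule by $a\triangleright u\triangleleft a'=s(a)t(a')u$, and write $U_\triangleleft$ for the underlying right $A$-module. For $\Ae$-rings $U$ and $V$, we use the two tensor products defined by the relations
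\[
t(a)u\oA v=u\oA s(a)v\quad\text{in }U\oA V,\qquad\quad u\,t(a)\oO v=u\oO t(a)v\quad\text{in }U\oO V.
\]
Thus $U_\triangleleft$ is flat precisely when $-\oO U$ is exact. The \emph{Takeuchi product}
\[
U\times_AV=\Big\{\textstyle\sum_iu_i\oA v_i\ \Big|\ \sum_iu_it(a)\oA v_i=\sum_iu_i\oA v_is(a)\text{ for all }a\in A\Big\}\subseteq U\oA V
\]
is an algebra under factorwise multiplication.

A \emph{left bialgebroid} \cite{Tak} is an $\Ae$-ring $U$ with an $A$-coring structure $\Delta(u)=u_{(1)}\oA u_{(2)}$, $\ve\colon U\to A$, such that $\Delta$ is an algebra map $U\to U\times_AU$ and
\[
\ve(1)=1,\qquad \ve(uu')=\ve\big(u\,s\ve(u')\big)=\ve\big(u\,t\ve(u')\big).
\]
In particular,
\[
\Delta\big(s(a)t(a')\big)=s(a)\oA t(a'),\qquad s\ve(u_{(1)})\,u_{(2)}=u=t\ve(u_{(2)})\,u_{(1)}.
\]
A \emph{morphism} of left bialgebroids is a map of $\Ae$-rings and of $A$-corings. We use the same letters $s,t,\Delta,\ve$ for all bialgebroids.

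\subsection{Left Hopf algebroids}
Following Schauenburg \cite{Sch}, a left bialgebroid $U$ is a \emph{left Hopf algebroid} if
\[
\beta\colon U\oO U\to U\oA U,\qquad u\oO x\mapsto u_{(1)}\oA u_{(2)}x,
\]
is bijective. Put $u_+\oO u_-=\beta^{-1}(u\oA1)$. Since $\beta$ is right $U$-linear, $\beta^{-1}(u\oA x)=u_+\oO u_-x$. Hence
\begin{equation}\label{eq:transl}
\begin{gathered}
(t(a)u)_+\oO(t(a)u)_-=u_+\oO u_-s(a),\\
u_{(1)+}\oO u_{(1)-}u_{(2)}=u\oO1,\qquad u_+u_-=s\ve(u).
\end{gathered}
\end{equation}
Indeed, the first two identities are the images under $\beta^{-1}$ of $t(a)u\oA1=u\oA s(a)$ and of $\Delta(u)=\beta(u\oO1)$, and the third is the image under $\ve\oA U$ of $\beta(u_+\oO u_-)=u\oA1$.

\subsection{Twisted modules and crossed products}
We gather in one list the axioms of \cite[Defs.~4.1 and 4.2]{BB}, in the form used in \cite[\S2.1]{BKS}.

\begin{definition}\label{def:twisted}
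Let $V$ be a left bialgebroid and $\iota\colon A\to B$ an algebra map. We call $B$ a \emph{$\sigma$-twisted left $V$-module}, with \emph{weak action} $\act\colon V\otimes B\to B$ and \emph{$2$-cocycle} $\sigma\colon V\oO V\to B$, if for all $a,a'\in A$, $b,b'\in B$, and $v,w,z\in V$:
\begin{enumerate}[label=(C\arabic*),leftmargin=1.1cm,itemsep=2pt]
\item\label{C1} $(s(a)t(a')v)\act b=\iota(a)(v\act b)\iota(a')$ and $\sigma(s(a)t(a')v,w)=\iota(a)\sigma(v,w)\iota(a')$;
\item\label{C2} $1\act b=b$ and $v\act1=\sigma(v,1)=\sigma(1,v)=\iota\ve(v)$;
\item\label{C3} $v\act(bb')=(v_{(1)}\act b)(v_{(2)}\act b')$;
\item\label{C4} $\sigma(v,s(a)w)=(v_{(1)}\act\iota(a))\,\sigma(v_{(2)},w)$;
\item\label{C5} $\big(v_{(1)}\act(w_{(1)}\act b)\big)\,\sigma(v_{(2)},w_{(2)})=\sigma(v_{(1)},w_{(1)})\,(v_{(2)}w_{(2)}\act b)$;
\item\label{C6} $\big(v_{(1)}\act\sigma(w_{(1)},z_{(1)})\big)\,\sigma(v_{(2)},w_{(2)}z_{(2)})=\sigma(v_{(1)},w_{(1)})\,\sigma(v_{(2)}w_{(2)},z)$.
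\end{enumerate}
The \emph{crossed product} $B\cp V$ is the tensor product $B\oA V$, in which $b\,\iota(a)\sm v=b\sm s(a)v$, with unit $1\sm1$ and multiplication
\begin{equation}\label{eq:product}
(b\sm v)(b'\sm w)=b\,(v_{(1)}\act b')\,\sigma(v_{(2)},w_{(1)})\sm v_{(3)}w_{(2)}.
\end{equation}
\end{definition}

\section{The generalised Blattner-Cohen-Montgomery theorem by cancellation}\label{sec:main}

Throughout this section, $U$ is a left Hopf algebroid with $U_\triangleleft$ flat, $\pi\colon U\to V$ is a morphism of left bialgebroids, and $\gamma\colon V\to U$ is a morphism of $A$-corings with $\pi\gamma=\id$ and $\gamma(1)=1$. In particular, $\gamma$ commutes with left multiplication by $s(a)$ and $t(a)$.

\subsection{Coring sections and left Hopf kernels}
Put $p=\gamma\pi$, a coring endomorphism of $U$, and
\[
\rho\colon U\to U\times_AV,\qquad \rho(u)=u_{(1)}\oA\pi(u_{(2)}).
\]
This is the coaction that makes $U$ a right $V$-comodule algebra. It is an algebra map, it is injective by counitality, and
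\begin{equation}\label{eq:rho}
\rho\big(s(a)t(a')\big)=s(a)\oA t(a'),\qquad \rho\big(\gamma(v)\big)=\gamma(v_{(1)})\oA v_{(2)}.
\end{equation}
The \emph{left Hopf kernel} of $\pi$ is the subalgebra $B=\{b\in U\mid\rho(b)=b\oA1\}$. It contains $s(A)$, and we take $\iota=s\colon A\to B$.

\begin{lemma}\label{lem:basic}
For all $a\in A$, $b\in B$, and $v\in V$,
\[
b\,t(a)=t(a)\,b,\qquad \gamma(v\,t(a))=\gamma(v)\,t(a),\qquad \gamma(v\,s(a))=\gamma(v)\,s(a).
\]
\end{lemma}

\begin{proof}
The injective map $\rho$ sends both $b\,t(a)$ and $t(a)\,b$ to $b\oA t(a)$. Next, $\ve=\ve\pi$ gives $\ve(\gamma(v)t(a))=\ve(v\,t(a))$. Since $\Delta(\gamma(v)t(a))=\gamma(v_{(1)})\oA\gamma(v_{(2)})t(a)$, counitality in $U$ and then in $V$ yields
\[
\gamma(v)\,t(a)=t\ve\big(v_{(2)}t(a)\big)\,\gamma(v_{(1)})=\gamma(v\,t(a)).
\]
In the same way, $\gamma(v)\,s(a)=s\ve\big(v_{(1)}s(a)\big)\,\gamma(v_{(2)})=\gamma(v\,s(a))$.
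\end{proof}

\subsection{A cancellation law}
Write $U^2=U\oA U$ and $U^3=U\oA U\oA U$. Since $p$ is a coring map,
\[
\delta\colon U\to U^2,\qquad\delta(u)=u_{(1)}\oA p(u_{(2)}),
\]
is a coassociative and counital coaction. By Lemma \ref{lem:basic}, $\delta(u\,t(a))=u_{(1)}\oA p(u_{(2)})t(a)$, so the map in the next lemma is well defined.

\begin{lemma}\label{lem:galois}
The right $U$-linear map
\[
\beta_p\colon U\oO U\to U\oA U,\qquad u\oO x\mapsto u_{(1)}\oA p(u_{(2)})\,x,
\]
is bijective.
\end{lemma}

\begin{proof}
Put $d=\delta\oA U-U\oA\Delta\colon U^2\to U^3$, and let $e$ denote the counit applied to the last tensor factor. Then $d\delta=0$, $e\delta=\id$, and $\delta e-ed=\id$. These are identities of right $A$-linear maps, so the sequence
\[
0\to U\xrightarrow{\ \delta\ }U^2\xrightarrow{\ d\ }U^3
\]
is exact and remains exact under $-\oA U$. The maps $\delta$ and $d$ also commute with right multiplication by $t(a)$ on the last factor, so by flatness the sequence remains exact under $-\oO U$ as well. Hence the rows of
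\begin{equation}\label{eq:diagram}
\begin{gathered}
\xymatrix@C=36pt@R=22pt{
0\ar[r]&U\oO U\ar[r]^-{\delta\otimes U}\ar[d]_-{\beta_p}&U^2\oO U\ar[r]^-{d\otimes U}\ar[d]^-{U\oA\beta}&U^3\oO U\ar[d]^-{U^2\oA\beta}\\
0\ar[r]&U\oA U\ar[r]^-{\delta\otimes U}&U^2\oA U\ar[r]^-{d\otimes U}&U^3\oA U
}
\end{gathered}
\end{equation}
are exact. The two squares commute by the coassociativity of $\delta$ and of $\Delta$, respectively. The middle and right vertical maps are bijective, hence so is $\beta_p$.
\end{proof}

Let $N$ be a right $U$-module. We call a map $g\colon U\to N$ \emph{admissible} if $g(t(a)u)=g(u)\,s(a)$ for all $a\in A$ and $u\in U$. In that case there is a well-defined map
\[
g*p\colon U\to N,\qquad u\mapsto g(u_{(1)})\,p(u_{(2)}).
\]

\begin{corollary}[Cancellation law]\label{cor:cancel}
If $g,g'\colon U\to N$ are admissible and $g*p=g'*p$, then $g=g'$. Moreover, there is an admissible map $\varphi\colon U\to U$ with $\varphi*p=\id$.
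\end{corollary}

\begin{proof}
Admissible maps $g$ correspond bijectively to right $U$-linear maps $\hat g\colon U\oA U\to N$, by $\hat g(u\oA x)=g(u)x$, and we have $\hat g\beta_p(u\oO x)=(g*p)(u)\,x$. Since $\beta_p$ is bijective, $g*p$ determines $g$. For the second claim, take $\hat\varphi=\mu\beta_p^{-1}$, where $\mu\colon U\oO U\to U$ is the multiplication.
\end{proof}

\subsection{The projection onto the left Hopf kernel}
Written out, the equation $\varphi*p=\id$ says that
\begin{equation}\label{eq:expand}
\rho(x)=\textstyle\sum_ix_i\oA v_i\qquad\text{implies}\qquad x=\sum_i\varphi(x_i)\,\gamma(v_i).
\end{equation}

\begin{proposition}\label{prop:phi}
For all $a\in A$, $b\in B$, and $u\in U$:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=0.9cm,itemsep=2pt]
\item\label{p1} $t(a)\,\varphi(u)=\varphi(u)\,t(a)$;
\item\label{p2} $\rho(\varphi(u))=\varphi(u)\oA1$, that is, $\varphi(u)\in B$;
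\item\label{p3} $b\,\varphi(u)=\varphi(bu)$;
\item\label{p4} $\varphi(p(u)\,b)=p(u)_+\,b\,p(u)_-$.
\end{enumerate}
\end{proposition}

\begin{proof}
In each case, we check that the two sides are admissible functions of $u$ and that $-*p$ takes them to the same map. Corollary \ref{cor:cancel} then applies.

\ref{p1}: Both sides are admissible, as $s(A)$ commutes with $t(A)$. Both are taken to $u\mapsto t(a)u$; for the right-hand side, this is \eqref{eq:expand} applied to $\rho(t(a)u)=u_{(1)}\oA t(a)\pi(u_{(2)})$.

\ref{p2}: Let $N=U\times_AV$, a right $U$-module through $\rho$. By \ref{p1}, $\varphi(u)\oA1$ lies in $N$, and both sides are admissible since $\rho(s(a))=s(a)\oA1$. The left-hand side is taken to $\rho\circ(\varphi*p)=\rho$. So is the right-hand side, because
\[
\big(\varphi(u_{(1)})\oA1\big)\,\rho\big(p(u_{(2)})\big)\overset{\eqref{eq:rho}}{=}\varphi(u_{(1)})\,p(u_{(2)})\oA\pi(u_{(3)})=u_{(1)}\oA\pi(u_{(2)}),
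\]
where the middle expression is well defined on $U^3$ by \ref{p1}.

\ref{p3}: Both sides are admissible, as $b$ commutes with $t(A)$. Both are taken to $u\mapsto bu$; for the right-hand side, this is \eqref{eq:expand} applied to $\rho(bu)=bu_{(1)}\oA\pi(u_{(2)})$.

\ref{p4}: The left-hand side is admissible and is taken to $u\mapsto p(u)b$, by \eqref{eq:expand} applied to $\rho(p(u)b)=p(u_{(1)})b\oA\pi(u_{(2)})$. The right-hand side is well defined because $b$ commutes with $t(A)$. By \eqref{eq:transl}, it is admissible and is taken to $u\mapsto p(u)_{(1)+}\,b\,p(u)_{(1)-}\,p(u)_{(2)}=p(u)b$.
\end{proof}

Putting $u=\gamma(v)$ in \ref{p4}, and then $b=1$, we obtain
\begin{equation}\label{eq:phigamma}
\varphi\big(\gamma(v)\,b\big)=\gamma(v)_+\,b\,\gamma(v)_-,\qquad\varphi\big(\gamma(v)\big)=s\ve(v).
\end{equation}
In particular, $\varphi(1)=1$, and so $\varphi(b)=b$ for all $b\in B$ by \ref{p3}.

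\subsection{The crossed product decomposition}

\begin{theorem}\label{thm:main}
Under the standing assumptions of this section, the maps
\[
v\act b\coloneqq\varphi\big(\gamma(v)\,b\big)=\gamma(v)_+\,b\,\gamma(v)_-,\qquad\sigma(v,w)\coloneqq\varphi\big(\gamma(v)\gamma(w)\big)
\]
make $B$ a $\sigma$-twisted left $V$-module, and
\[
\Phi\colon B\cp V\to U,\qquad b\sm v\mapsto b\,\gamma(v),
\]
is an isomorphism of $\Ae$-rings and of right $V$-comodule algebras, with inverse $\Psi(u)=\varphi(u_{(1)})\sm\pi(u_{(2)})$. Here $B\cp V$ has the $\Ae$-ring structure $a\otimes a'\mapsto s(a)\sm t(a')$ and the coaction $b\sm v\mapsto(b\sm v_{(1)})\oA v_{(2)}$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:phi}, $\varphi$ is an admissible left $B$-linear map $U\to B$. Hence $\act$ and $\sigma$ take values in $B$, and $\Psi$ is well defined. By Lemma \ref{lem:basic}, $\sigma$ factors through $V\oO V$.

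\emph{The isomorphism.} The identity $\Phi\Psi=\id$ is \eqref{eq:expand}. Conversely, $\rho(b\gamma(v))=b\gamma(v_{(1)})\oA v_{(2)}$, so \eqref{eq:phigamma} gives
\[
\Psi\Phi(b\sm v)=b\,s\ve(v_{(1)})\sm v_{(2)}=b\sm v.
\]
Since $\Phi(b\sm t(a)v)=t(a)\Phi(b\sm v)$, the same formula for $\rho(b\gamma(v))$ says that $\Phi$ is colinear. Also, $\Phi(s(a)\sm t(a'))=s(a)t(a')$. Now apply \eqref{eq:expand} to
\[
\rho(\gamma(v)b)=\gamma(v_{(1)})b\oA v_{(2)}\qquad\text{and}\qquad\rho(\gamma(v)\gamma(w))=\gamma(v_{(1)})\gamma(w_{(1)})\oA v_{(2)}w_{(2)}
\]
to obtain the commutation rules
\begin{equation}\label{eq:rules}
\gamma(v)\,b=(v_{(1)}\act b)\,\gamma(v_{(2)}),\qquad\gamma(v)\gamma(w)=\sigma(v_{(1)},w_{(1)})\,\gamma(v_{(2)}w_{(2)}).
\end{equation}
These hold for any choice of representatives of the coproducts, and hence so do the identities derived from them below. First,
\[
b\gamma(v)\,b'\gamma(w)=b\,(v_{(1)}\act b')\,\sigma(v_{(2)},w_{(1)})\,\gamma(v_{(3)}w_{(2)}),
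\]
so \eqref{eq:product} is the multiplication of $U$ transported along $\Phi$. Thus $\Phi$ identifies all the stated structures on $B\cp V$ with those of $U$.

\emph{The axioms.} Condition \ref{C1} follows from $\varphi(s(a)t(a')x)=s(a)\varphi(x)s(a')$, and \ref{C2} from $\gamma(1)=1$, $\varphi|_B=\id$, and $\varphi\gamma=s\ve$. Multiplying \eqref{eq:rules} on the right by $x\in U$ and applying $\varphi$, we find
\begin{align}
\varphi\big(\gamma(v)\,b\,x\big)&=(v_{(1)}\act b)\,\varphi\big(\gamma(v_{(2)})\,x\big),\label{eq:one}\\
\varphi\big(\gamma(v)\gamma(w)\,x\big)&=\sigma(v_{(1)},w_{(1)})\,\varphi\big(\gamma(v_{(2)}w_{(2)})\,x\big).\label{eq:two}
\end{align}
Equation \eqref{eq:one} is \ref{C3} for $x=b'$, and it is \ref{C4} for $b=s(a)$ and $x=\gamma(w)$. Finally, consider
\[
\varphi\big(\gamma(v)\gamma(w)\,b\big)\qquad\text{and}\qquad\varphi\big(\gamma(v)\gamma(w)\gamma(z)\big).
\]
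Rewriting the last two factors by \eqref{eq:rules} and then using \eqref{eq:one} gives the left-hand sides of \ref{C5} and \ref{C6}. Using \eqref{eq:two} instead gives their right-hand sides.
\end{proof}

The statement in \cite{BKS} also lists closed formulas for $\sigma$ and $\Psi$, and these can now be read off from \eqref{eq:diagram}. As in \cite{BKS}, they are to be evaluated by means of the map
\[
\nu\colon(U\times_AU)\oO U\to U,\qquad\big(\textstyle\sum_ix_i\oA y_i\big)\oO z\mapsto\sum_it\ve(y_i)\,x_i\,z.
\]
This map is well defined by the Takeuchi condition and the identity $\ve(y\,t(a))=\ve(y\,s(a))$, and its domain embeds in $U^2\oO U$ by flatness.

\begin{corollary}\label{cor:formulas}
The map $\varphi$ is given by \eqref{eq:intro}. Consequently,
\begin{align*}
\sigma(v,w)&=t\ve\big(\gamma(v_{(2)}w_{(2)})_+\big)\,\gamma(v_{(1)})\gamma(w_{(1)})\,\gamma(v_{(2)}w_{(2)})_-,\\
\Psi(u)&=t\ve\big(p(u_{(2)})_+\big)\,u_{(1)}\,p(u_{(2)})_-\sm\pi(u_{(3)}).
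\end{align*}
\end{corollary}

\begin{proof}
By Lemma \ref{lem:basic}, $\delta$ takes values in $U\times_AU$, and $\nu\circ(\delta\otimes U)=\mu$ by counitality. The left square of \eqref{eq:diagram} gives
\[
(\delta\otimes U)\,\beta_p^{-1}(u\oA1)=u_{(1)}\oA p(u_{(2)})_+\oO p(u_{(2)})_-,
\]
and applying $\nu$ yields \eqref{eq:intro}. Substitute this in the definitions of $\Psi$ and $\sigma$, using $\delta(\gamma(v)\gamma(w))=\gamma(v_{(1)})\gamma(w_{(1)})\oA\gamma(v_{(2)}w_{(2)})$.
\end{proof}

\section{Crossed products from extensions of Lie-Rinehart algebras}\label{sec:LR}

Let $A$ now be commutative. For a Lie-Rinehart algebra $\mf g$ over $A$, write $\cU(\mf g)$ for its universal enveloping algebra, filtered by the length of words in $\mf g$. For an $A$-module $M$, write $\cS(M)$ for its symmetric algebra, with the coproduct for which $M$ is primitive. We use two standard facts.
\begin{itemize}[leftmargin=0.7cm]
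\item The algebra $\cU(\mf g)$ is a left Hopf algebroid, functorially in $\mf g$. Here $s=t$ is the inclusion of $A$, and $\Delta(X)=X\oA1+1\oA X$ and $\ve(X)=0$ for $X\in\mf g$; see \cite{KK}.
\item If $\mf g$ is projective over $A$, the natural map $\cS(\mf g)\to\gr\,\cU(\mf g)$ is an isomorphism \cite[Thm.~3.1]{Rin}, which we treat as an identification. In particular, $\cU(\mf g)_\triangleleft$ is then projective.
\end{itemize}
When $\Bbbk$ is a field of characteristic zero, the next result is \cite[Thms.~3.10 and 3.16]{BKS}. We build the section from ordered monomials, as is done for Lie algebras in \cite[Ex.~4.20]{BCM}.

\begin{theorem}\label{thm:LR}
Let $0\to\mf n\to\mf g\xrightarrow{f}\mf h\to0$ be an extension of Lie-Rinehart algebras, all three projective over $A$. Then, for a suitable weak action and cocycle,
\[
\cU(\mf g)\simeq\cU(\mf n)\cp\cU(\mf h)
\]
as $A$-rings and as right $\cU(\mf h)$-comodule algebras. If $f$ has a Lie-Rinehart section, the crossed product can be taken to be a smash product.
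\end{theorem}

\begin{proof}
We apply Theorem \ref{thm:main} to $\pi=\cU(f)$.

\emph{The section.} Choose a free $A$-module $F$ with a totally ordered basis $(y_i)$, and $A$-linear maps $j\colon\mf h\to F$ and $q\colon F\to\mf g$ with $fqj=\id$. Define a left $A$-linear map
\[
\omega\colon\cS(F)\to\cU(\mf g),\qquad y_{i_1}\cdots y_{i_k}\mapsto q(y_{i_1})\cdots q(y_{i_k})\qquad(k\ge0,\ i_1\le\dots\le i_k).
\]
The coproduct of a word in primitive elements is the sum over its splittings into two complementary subwords, and subwords of ordered words are ordered. Hence $\omega$ is a coring map. So $\lambda=\omega\circ\cS(j)$ is a unital filtered coring map with $\gr\,\lambda=\cS(qj)$. Since $\gr(\pi\lambda)=\id$, the map $\pi\lambda$ is bijective, and $\gamma=\lambda(\pi\lambda)^{-1}$ is a unital coring section of $\pi$.

\emph{The kernel.} As $\mf g=\mf n\oplus qj(\mf h)$, we have $\cS(\mf g)\simeq\cS(\mf n)\oA\cS(\mf h)$. By induction on the filtration degree, it follows that $\cU(\mf n)$ embeds in $\cU(\mf g)$, and that $\cU(\mf g)$ is spanned by products of elements of $\cU(\mf n)$ with elements of $\operatorname{im}\lambda=\operatorname{im}\gamma$. The subalgebra $B$ contains $A$ and $\mf n$, hence $\cU(\mf n)$. For $x\in\cU(\mf n)$, we therefore have $\varphi(x\gamma(v))=x\,s\ve(v)\in\cU(\mf n)$. Thus $B=\operatorname{im}\varphi=\cU(\mf n)$.

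\emph{The split case.} If $r$ is a Lie-Rinehart section of $f$, take $\gamma=\cU(r)$ instead; this does not change $B$. Then $\sigma(v,w)=\varphi\gamma(vw)=s\ve(vw)$ is the trivial cocycle. The weak action is an action, because $(xy)_+\oO(xy)_-=x_+y_+\oO y_-x_-$ by \cite[Prop.~3.7]{Sch}. By \eqref{eq:rules}, the multiplication is $(b\sm v)(b'\sm w)=b(v_{(1)}\act b')\sm v_{(2)}w$, which is that of the smash product.
\end{proof}

\begin{remark}
In \cite{BKS}, the compatibility of the section with right multiplication by $A$ is verified by a shuffle computation in \S A.3, and the kernel is identified by localisation in \S3.1. Here the first step is made unnecessary by Lemma \ref{lem:basic}, and the second is done by the projection $\varphi$.
\end{remark}

\begin{thebibliography}{BCM}

\bibitem[BKS]{BKS}
X.~Bekaert, N.~Kowalzig, and P.~Saracco, \emph{Universal enveloping algebras of Lie-Rinehart algebras: crossed products, connections, and curvature}, Lett. Math. Phys. \textbf{114} (2024). Numbering as in arXiv:2208.00266.

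\bibitem[BCM]{BCM}
R.~J.~Blattner, M.~Cohen, and S.~Montgomery, \emph{Crossed products and inner actions of Hopf algebras}, Trans. Amer. Math. Soc. \textbf{298} (1986), 671--711.

\bibitem[BB]{BB}
G.~B\"ohm and T.~Brzezi\'nski, \emph{Cleft extensions of Hopf algebroids}, Appl. Categ. Structures \textbf{14} (2006), 431--469; arXiv:math/0510253.

\bibitem[Ch]{Ch}
S.~Chemla, \emph{Integral theory for left Hopf left bialgebroids}, arXiv:2007.09425 (2020).

\bibitem[DT]{DT}
Y.~Doi and M.~Takeuchi, \emph{Cleft comodule algebras for a bialgebra}, Comm. Algebra \textbf{14} (1986), 801--817.

\bibitem[HS1]{HS1}
X.~Han and P.~Schauenburg, \emph{Hopf Galois extensions of Hopf algebroids}, arXiv:2406.11058 (2024).

\bibitem[HS2]{HS2}
X.~Han and P.~Schauenburg, \emph{Cleft extensions for Hopf algebroids without antipodes}, arXiv:2608.14064 (2026).

\bibitem[KK]{KK}
N.~Kowalzig and U.~Kr\"ahmer, \emph{Duality and products in algebraic (co)homology theories}, J. Algebra \textbf{323} (2010), 2063--2081.

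\bibitem[KW]{KW}
N.~Kowalzig and T.~Weber, \emph{Takeuchi-Schneider equivalence and calculi for homogeneous spaces of Hopf algebroids}, arXiv:2507.16455 (2025).

\bibitem[Ri]{Rin}
G.~S.~Rinehart, \emph{Differential forms on general commutative algebras}, Trans. Amer. Math. Soc. \textbf{108} (1963), 195--222.

\bibitem[Sch]{Sch}
P.~Schauenburg, \emph{Duals and doubles of quantum groupoids ($\times_R$-Hopf algebras)}, New trends in Hopf algebra theory, Contemp. Math., vol.~267, Amer. Math. Soc., 2000, pp.~273--299.

\bibitem[Ta]{Tak}
M.~Takeuchi, \emph{Groups of algebras over $A\otimes\overline{A}$}, J. Math. Soc. Japan \textbf{29} (1977), 459--492.

\end{thebibliography}

\end{document}
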